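\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Rflat}{\overline{R}{}^{\flat}}
\newcommand{\Rperf}{R_{\mathrm{perf}}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Acrisg}{A_{\mathrm{cris},g}}
\newcommand{\Bcris}{B_{\mathrm{cris}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Tcris}{T_{\mathrm{cris}}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\MF}{\mathrm{MF}^{\mathrm{ff},[0,r]}_{\nabla}}
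\newcommand{\Rep}{\mathrm{Rep}^{\mathrm{cris}}_{\Z_p,[0,r]}}

\begin{document}
\title{Relative Fontaine-Laffaille Theory via Almost Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an odd prime $p$ and a perfect field $k$ of characteristic $p$. We give a short proof of Hokaj's theorem that, over a power series ring or a small base ring over $W(k)$, Fontaine-Laffaille modules are equivalent to lattices in crystalline representations with Hodge-Tate weights in $[0,p-2]$. The module attached to a lattice is written down as an intersection inside $\Dcris$. It is locally free by almost purity and the fact that $p$ does not divide $p^{1/p}(\zeta_p-1)^{p-2}$. No Kisin modules, Breuil modules or prisms are used.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $p$ is an odd prime, $k$ is a perfect field of characteristic $p$, and $0\le r\le p-2$. The letter $R$ stands for either $W(k)\llbracket t_1,\dots,t_d\rrbracket$ or a \emph{small} base ring, that is, a domain which is the $p$-adic completion of an \'etale algebra over $W(k)\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle$. The cyclotomic character has Hodge-Tate weight $1$. We begin with the classical theory, over an arbitrary perfect field $\kappa$ of characteristic $p$.

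\begin{definition}
A \emph{Fontaine-Laffaille module} over $W(\kappa)$ is a finite free module $N$ with a filtration $N=\Fil^0N\supset\dots\supset\Fil^{r+1}N=0$ by direct summands and a Frobenius-semilinear endomorphism $\varphi$ such that $\sum_{i=0}^r p^{-i}\varphi(\Fil^iN)=N$.
\end{definition}

\begin{theorem}[Fontaine-Laffaille]\label{classical}
Put $F=W(\kappa)[1/p]$ and $\Tcris(N)\coloneqq\Fil^r(N\otimes\Acris)^{\varphi=p^r}$.
\begin{enumerate}
\item[(a)] The functor $\Tcris$ is an equivalence from Fontaine-Laffaille modules over $W(\kappa)$ to stable lattices in crystalline representations of $G_F$ with Hodge-Tate weights in $[0,r]$. If $V=\Tcris(N)[1/p]$, the inclusion $V\subset N\otimes\Bcris$ identifies $N[1/p]$ with $\Dcris(V(-r))$.
\item[(b)] Inside $N\otimes\Acris$ we have $t^rN\subset\Acris\cdot\Tcris(N)$, where $t=\log[\epsilon]$.
\end{enumerate}
\end{theorem}

For (a) see \cite{FL} and the account in \cite[\S2]{Breuil}. For (b), apply \cite[Theorem 5]{Fal99} to the dual of $N$.

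Faltings \cite{Fal89} defined Fontaine-Laffaille modules over higher-dimensional bases. We recall their category $\MF(R)$ in Definition \ref{FLdef}. Let $G_R$ be the \'etale fundamental group of $R[1/p]$, and let $\Rep(G_R)$ be the category of stable lattices in crystalline representations of $G_R$ with Hodge-Tate weights in $[0,r]$. Our purpose is to give a simpler proof of the main theorem of \cite{Hokaj}.

\begin{theorem}\label{main}
Let $R$ be a power series ring or a small base ring, and let $0\le r\le p-2$. Then
\[
\Tcris\colon\MF(R)\to\Rep(G_R),\qquad
M\mapsto\Fil^r(M\otimes_R\Acris(R))^{\varphi_r=1},
\]
is an equivalence of categories.
\end{theorem}

Over a small ring the modules have to be taken free Zariski locally; see Remark \ref{free}.

The substance of the theorem is essential surjectivity. Given a lattice $\Lambda$, put $D=\Dcris(\Lambda[1/p](-r))$. Let $R_g=W(k_g)$, where $k_g$ is the perfection of $\mathrm{Frac}(R/p)$. Theorem \ref{classical} gives a Fontaine-Laffaille module $N\subset D\otimes_RR_g$, and we set
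\[
M\coloneqq D\cap N.
\]
Since $N$ is generated by divided Frobenius images of its own elements, it has a basis in $D$. The main point is then that $\gr\,M$ is locally free. Theorem \ref{classical}(b) and the almost flatness of the universal cover $\Rbar$ over $R$ produce $\operatorname{rank}\Lambda$ elements which generate $\gr\,M\otimes_R\Rbar/p$ up to the factor $p^{1/p}(\zeta_p-1)^r$. This factor has valuation less than $1$, so the rank of $\gr\,M$ cannot jump at a closed point. The Frobenius condition follows by taking a determinant, and stability under $\nabla$ follows from the $G_R$-stability of $\Lambda$. Both kinds of base ring are treated at once.

Besides Theorem \ref{classical}, we use only the foundations of the rational theory: almost purity (Theorem \ref{purity}) and Brinon's basic results on period rings and $\Dcris$ (Section \ref{periodrings} and Theorem \ref{brinon}).

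The proof in \cite{Hokaj} starts from the prismatic classification of crystalline lattices by Du, Liu, Moon and Shimizu \cite{DLMS} (see also \cite{GuoReinecke}) and from the projectivity of the resulting Kisin module. It then passes through Breuil modules, and uses \cite{Moon} for the connection. Imai, Kato and Youcis \cite{IKY} prove the equivalence over smooth formal schemes and simplify Hokaj's treatment of the filtration. W\"urthen \cite{Wurthen} obtains a closely related equivalence, and Diaz-Wahl \cite{DW} proves a semistable analogue with Breuil modules. All of these works go through prismatic $F$-crystals.

Several of our ingredients are borrowed. Comparing a closed fiber with the Shilov point $R_g$ is the method of \cite{LMP} and \cite{Hokaj}. Integral structures are defined by intersecting with a lattice at the generic point in \cite{LM} and \cite{DLMS}, there for Kisin modules. The bound $(\zeta_p-1)^r$ for the Hodge-Tate comparison over a valuation ring appears in \cite{Fal99}, and the passage from an almost flat module to a flat one is from \cite{GabberRamero}. Proposition \ref{faltings} and full faithfulness go back to \cite{Fal89}, and to \cite{LMP} for power series rings. We include proofs of these so that both cases are covered in the form we need.

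\section{Preliminary Results on Period Rings and Functors}

\subsection{Base Ring Conventions}

Put $s_j=1+t_j$ if $R$ is a power series ring, and $s_j=t_j$ if $R$ is small. Let $\varphi$ be the Frobenius lift on $R$ with $\varphi(s_j)=s_j^p$. Both $R$ and $R/p$ are regular domains, and the $s_j$ form a $p$-basis of $R/p$. Replacing $k$ by its algebraic closure in $R/p$ changes nothing, and makes $R$ one of the base rings of \cite{Brinon}.

Let $\Rbar$ be the integral closure of $R$ in a universal finite \'etale cover of $R[1/p]$, and let $\cO$ be its $p$-adic completion. Fix compatible systems of $p$-power roots of $p$ and of each $s_j$ in $\Rbar$, and a compatible system of primitive roots of unity $\zeta_{p^n}$. They define elements $p^\flat$, $s_j^\flat$ and $\epsilon$ of $\Rflat=\varprojlim_\varphi\Rbar/p$.

Set $R_n=R[s_1^{1/p^n},\dots,s_d^{1/p^n}]$. This is free of rank $p^{nd}$ over $R$, and $\varphi^n$ extends to an isomorphism $R_n\to R$. Thus $\Rperf\coloneqq\bigcup_nR_n\cong\varinjlim_\varphi R$ is normal and flat over $R$, and $\Rperf/p$ is the perfection of $R/p$. Define $c=(c_j)\colon G_R\to\Z_p^d$ by $\gamma(s_j^\flat)=\epsilon^{c_j(\gamma)}s_j^\flat$. The map $c$ is surjective because $R_n$ has rank $p^{nd}$. It vanishes on the subgroup $H$ fixing $\Rperf$.

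\subsection{Shilov Point Base Change}

Let $k_g=\mathrm{Frac}(\Rperf/p)$, $R_g=W(k_g)$ and $K_g=R_g[1/p]$. The $p$-adic completion of $\Rperf$ is $W(\Rperf/p)$, so we have a $\varphi$-equivariant inclusion $\Rperf\subset R_g$. Inside $K_g$,
\[
\varphi(R_{n+1})=R_n,\qquad R[1/p]\cap R_g=R,\qquad \Rperf[1/p]\cap R_g=\Rperf .
\]
For an $R$-module $M$ we write $M_g=M\otimes_RR_g$. Let $\Sigma$ be the set of $\Rperf$-algebra embeddings $\sigma\colon\Rbar\to\cO_{\overline{K}_g}$. The group $H$ acts transitively on $\Sigma$.

\subsection{Review of relative period rings}\label{periodrings}

We refer to \cite[Chapters 5 and 6]{Brinon} for the following facts. Let $\Ainf=W(\Rflat)$. The kernel of $\theta\colon\Ainf\to\cO$ is generated by the nonzerodivisor $\xi=p-[p^\flat]$. Let $\Acris=\Acris(R)$ be the $p$-completed divided power envelope of this kernel, and let $\BdR^+$ be the $\xi$-adic completion of $\Ainf[1/p]$. With $t=\log[\epsilon]$, we have $\Bcris=\Acris[1/t]\subset\BdR=\BdR^+[1/t]$ and
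\begin{equation}\label{fundamental}
(\Bcris\cap\BdR^+)^{\varphi=1}=\Q_p .
\end{equation}
The element $\theta(t/\xi)$ is $\zeta_p-1$ times a unit of $\cO$.

The map $\Rperf/p\to\Rbar/p$ lifts uniquely to $\Rflat$. Taking Witt vectors gives a $\varphi$-equivariant map $R\to\Ainf$ which lifts $R\subset\cO$, sends $s_j$ to $[s_j^\flat]$, and has image fixed by $H$. We regard all period rings as $R$-algebras through this map, and unmarked tensor products are over $R$. A subscript $g$ denotes the corresponding period ring of $K_g$. Each $\sigma\in\Sigma$ induces $R$-linear maps $\Acris\to\Acrisg$, and so on, which we also call $\sigma$.

We mostly work with the truncations
\[
A\coloneqq\Ainf/\xi^p=\Acris/\Fil^p\Acris,\qquad B\coloneqq A[1/p]=\BdR^+/\xi^p .
\]
For $0\le i<p$ we have $\xi^iA/\xi^{i+1}A\cong\cO$. Hence $A\subset B$ and $A\cap\xi^iB=\xi^iA$. Call an element of $\BdR^+$ \emph{integral} if its image in $B$ lies in $A$.

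\begin{lemma}\label{integral}
If $x\in\BdR^+$ and $\sigma(x)\in\Acrisg$ for all $\sigma\in\Sigma$, then $x$ is integral.
\end{lemma}

\begin{proof}
Suppose that $y\in\Rbar[1/p]$ and $\sigma(y)\in\cO_{\overline K_g}$ for all $\sigma$. The minimal polynomial of $y$ over $\mathrm{Frac}(\Rperf)$ has the $\sigma(y)$ as its roots. Its coefficients therefore lie in $\Rperf[1/p]\cap R_g=\Rperf$, and so $y\in\Rbar$. This shows that $\Rbar/p\to\prod_\sigma\cO_{\overline K_g}/p$ is injective. Filtering by powers of $\xi$, we see that $A/p\to\prod_\sigma A_g/p$ is injective too. So if $p^ex$ is integral for some $e\ge1$, then so is $p^{e-1}x$.
\end{proof}

\subsection{Almost flatness}

The ring $R_\infty=\Rperf[\zeta_{p^\infty}]$ is flat over $R$, and its $p$-adic completion is perfectoid. We use the almost purity theorem and the tilting equivalence in the following form. See \cite{Fal02} and \cite[Theorem 7.9]{Scholze}, with \cite[\S5.4]{GabberRamero} for the passage to completions.

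\begin{theorem}\label{purity}
\leavevmode
\begin{enumerate}
\item[(a)] For every $R_\infty/p$-module $Q$ and every $n$, the element $p^{1/p^n}$ kills $\mathrm{Tor}_1^{R_\infty/p}(Q,\Rbar/p)$.
\item[(b)] The ring $\Rflat$ is integrally closed in $\Rflat[1/p^\flat]$. The spectrum of the latter is connected, and all its finite \'etale covers split.
\end{enumerate}
\end{theorem}

Define ideals
\[
J=\bigcup_np^{1/p^n}\cO\subset\cO,\qquad I=\bigcup_n[(p^\flat)^{1/p^n}]A\subset A .
\]
Each $[(p^\flat)^{1/p^n}]$ is a unit in $B$. Hence $I[1/p]=B$, and $\xi^iI/\xi^{i+1}I\cong J$ for $0\le i<p$.

\begin{lemma}\label{flat}
The $R$-modules $J$ and $I$ are flat.
\end{lemma}

\begin{proof}
As $R_\infty/p$ is flat over $R/p$, Theorem \ref{purity}(a) also holds over $R/p$. The module $J/pJ$ is a direct limit of copies of $\Rbar/p$ in which the transition maps are multiplication by positive fractional powers of $p$. These maps vanish on $\mathrm{Tor}_1$, so $J/pJ$ is flat over $R/p$. Since $J$ has no $p$-torsion, $J/p^nJ$ is flat over $R/p^n$ for all $n$. Since $p\cO\subset J\subset\cO$, the module $J$ is $p$-adically complete. It is therefore flat over the Noetherian ring $R$ \cite[Tag 0912]{Stacks}. Finally, $I$ is a successive extension of copies of $J$.
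\end{proof}

\subsection{Fontaine-Laffaille modules and crystalline representations}

A \emph{filtered $(\varphi,\nabla)$-module} over $R$ or $R[1/p]$ will mean a finite projective module $M$ with the following data:
\begin{itemize}
\item a filtration $M=\Fil^0M\supset\dots\supset\Fil^{r+1}M=0$ by direct summands;
\item a $\varphi$-semilinear endomorphism $\varphi$ whose linearization is bijective after inverting $p$;
\item a topologically quasi-nilpotent integrable connection $\nabla$ such that the operators $\partial_j=\nabla(s_j\,\partial/\partial s_j)$ satisfy $\partial_j\Fil^iM\subset\Fil^{i-1}M$ and $\partial_j\varphi=p\varphi\partial_j$.
\end{itemize}

\begin{definition}\label{FLdef}
For a filtered $(\varphi,\nabla)$-module $M$ over $R$, put $\widetilde M=\sum_{i=0}^rp^{-i}\Fil^iM\subset M[1/p]$. We call $M$ a \emph{Fontaine-Laffaille module} if the $R$-span of $\varphi(\widetilde M)$ equals $M$. These form the category $\MF(R)$. The divided Frobenius $\varphi_i$ is $p^{-i}\varphi$ on $\Fil^i$.
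\end{definition}

For such modules quasi-nilpotence is automatic. Indeed, the images of $\varphi_0,\varphi_1,\dots$ generate an increasing filtration of $M/p$ whose graded pieces are spanned by horizontal sections.

\begin{remark}\label{free}
Over a power series ring, finite projective modules are free. Over a small ring, the words ``finite free'' in \cite{Hokaj} must be read locally. To see this, let $L$ have order $2$ in $\mathrm{Pic}(R)$. Such an $L$ exists when $R/p$ is the ring of an affine open in an elliptic curve over $\overline{\mathbb F}_p$. Then $L$ inherits $\varphi$ and $\nabla$ from the \'etale double cover $R\oplus L$, and it is a Fontaine-Laffaille module with $\Fil^1L=0$. By full faithfulness, $\Tcris(L)$ does not come from a globally free module.
\end{remark}

For a filtered $(\varphi,\nabla)$-module $M$, the group $G_R$ acts on $M\otimes\Acris$ by Taylor's formula
\begin{equation}\label{action}
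\gamma(m\otimes a)=\sum_{i_1,\dots,i_d\ge0}\partial_1^{i_1}\cdots\partial_d^{i_d}(m)\otimes\gamma(a)\prod_j\frac{(c_j(\gamma)t)^{i_j}}{i_j!},
\end{equation}
and likewise for the other period rings. The action respects $\varphi$ and the tensor product filtration. This defines the action on $\Tcris(M)$.

\begin{theorem}[{\cite[\S\S8.2--8.5]{Brinon}}]\label{brinon}
A $p$-adic representation $V$ of $G_R$ is crystalline with Hodge-Tate weights in $[0,r]$ if and only if there are a filtered $(\varphi,\nabla)$-module $D$ over $R[1/p]$ and an equivariant embedding $V\subset(D\otimes\Bcris)^{\varphi=p^r}$ which induces isomorphisms
\begin{equation}\label{comparison}
V\otimes_{\Q_p}\Bcris\cong D\otimes\Bcris,\qquad V\otimes_{\Q_p}\BdR^+\cong\Fil^r(D\otimes\BdR).
\end{equation}
In that case $D=\Dcris(V(-r))$, functorially in $V$, and $V=\Fil^r(D\otimes\Bcris)^{\varphi=p^r}$.
\end{theorem}

Brinon states this with the larger rings $\mathrm{OB}_{\mathrm{cris}}$ and $\mathrm{OB}_{\mathrm{dR}}$, which contain additional variables $s_j\otimes1-1\otimes[s_j^\flat]$. Setting these variables to zero identifies the horizontal sections of $D\otimes\mathrm{OB}_{\mathrm{cris}}$ with $D\otimes\Bcris$. This gives the action \eqref{action} and the form above.

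\subsection{\texorpdfstring{$\Tcris$}{Tcris} is fully faithful}

\begin{lemma}\label{defN}
Let $\Lambda\in\Rep(G_R)$, $V=\Lambda[1/p]$ and $D=\Dcris(V(-r))$. Each $\sigma\in\Sigma$ is injective on $V\subset D\otimes\Bcris$. There is a unique Fontaine-Laffaille lattice $N\subset D_g$ such that $\Tcris(N)=\sigma(\Lambda)$ for all $\sigma\in\Sigma$, and it is functorial in $\Lambda$.
\end{lemma}

\begin{proof}
An embedding $\sigma$ induces a map $G_{K_g}\to H$, and $H$ acts trivially on $D$ in \eqref{action}. Extending scalars in \eqref{comparison} along $\sigma$ thus shows that $V\cong\sigma(V)$ is a crystalline representation of $G_{K_g}$ with $\Dcris(\sigma(V)(-r))=D_g$. The lattice $\sigma(\Lambda)$ does not depend on $\sigma$, because $H$ preserves $\Lambda$ and is transitive on $\Sigma$. Now apply Theorem \ref{classical}(a).
\end{proof}

The next proposition shows that the functor of Theorem \ref{main} is well defined.

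\begin{proposition}[Faltings]\label{faltings}
Let $M\in\MF(R)$ and $\sigma\in\Sigma$. Then $\sigma\colon\Tcris(M)\to\Tcris(M_g)$ is bijective, and $V=\Tcris(M)[1/p]$ is crystalline with $\Dcris(V(-r))=M[1/p]$.
\end{proposition}

\begin{proof}
Let $h$ be the rank of $M$, and choose a splitting $M=\bigoplus M_i$ of the filtration. The two-term complex $\varphi_r-1\colon\Fil^r(M\otimes\Acris)\to M\otimes\Acris$ is $p$-complete and has no $p$-torsion. For the first claim it suffices to show that $\sigma$ induces a quasi-isomorphism on this complex modulo $p$.

Modulo $p$, the map $\varphi_r$ kills $M\otimes\Fil^p\Acris$, so we may divide both terms by this submodule. We have $\varphi(\xi)/p=1$ in $A/p=\Rflat/\xi^p$. The resulting complex is therefore obtained from
\begin{equation}\label{modp}
\bigoplus_iM_i\otimes\xi^{r-i}\Rflat\to M\otimes\Rflat,\qquad
\sum_i\xi^{r-i}y_i\mapsto\sum_i\bigl((\varphi_i\otimes\varphi)(y_i)-\xi^{r-i}y_i\bigr)
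\end{equation}
by dividing both terms by $M\otimes\xi^p\Rflat$. This division does not change cohomology either: $\varphi_r$ is topologically nilpotent on $M\otimes\xi^p\Rflat$, since $p(q-r)>q$ for $q\ge p$.

The linearization of $\bigoplus\varphi_i|_{M_i}$ is invertible. So, in the variables $y_i$, the fibers of \eqref{modp} are finite locally free $\Rflat$-schemes of degree $p^h$, and they are \'etale where $\xi$ is invertible. By Theorem \ref{purity}(b), the map \eqref{modp} is surjective, and its kernel has $p^h$ elements, which stay distinct under $\sigma$. Over $R_g$ the map is likewise surjective with a kernel of order $p^h$. This proves the first claim.

Let $M^*$ be the dual Fontaine-Laffaille module, with $\Fil^iM^*=(\Fil^{r+1-i}M)^\perp$ and $\langle\varphi m,\varphi m^*\rangle=p^r\varphi\langle m,m^*\rangle$. By \eqref{fundamental}, the pairing $t^{-r}\langle\ ,\ \rangle$ between $V$ and $\Tcris(M^*)[1/p]$ takes values in $\Q_p$. It is nondegenerate, by the first claim and Theorem \ref{classical}(b). Choose dual bases $v_a$ and $v_a^*$. Then $x\mapsto\sum_av_a\otimes t^{-r}\langle x,v_a^*\rangle$ is a left inverse to each of the two maps in \eqref{comparison}, for $D=M[1/p]$. These are maps between projective modules of rank $h$, so they are isomorphisms, and Theorem \ref{brinon} applies.
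\end{proof}

\begin{theorem}\label{ff}
The functor $\Tcris\colon\MF(R)\to\Rep(G_R)$ is fully faithful.
\end{theorem}

\begin{proof}
Let $\Lambda=\Tcris(M)$. By Proposition \ref{faltings}, the objects attached to $\Lambda$ in Lemma \ref{defN} are $D=M[1/p]$ and $N=M_g$. Since $M$ is projective, $M=D\cap N$. A map $\Tcris(M)\to\Tcris(M')$ comes from a unique map $D\to D'$ of filtered $(\varphi,\nabla)$-modules. The latter sends $N$ into $N'$, and hence $M$ into $M'$.
\end{proof}

\section{Essential Surjectivity of \texorpdfstring{$\Tcris$}{Tcris}}

Fix $\Lambda\in\Rep(G_R)$ with basis $\lambda_1,\dots,\lambda_h$, and let $V$, $D$ and $N$ be as in Lemma \ref{defN}. Inside $D_g$, set
\[
M\coloneqq D\cap N,\qquad\Fil^iM\coloneqq M\cap\Fil^iD .
\]
Together with Theorem \ref{ff}, the following two statements give Theorem \ref{main}.

\begin{theorem}\label{MisFL}
With the Frobenius and connection of $D$, the module $M$ is an object of $\MF(R)$, and $M_g=N$.
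\end{theorem}

\begin{theorem}\label{TisLambda}
We have $\Tcris(M)=\Lambda$.
\end{theorem}

\subsection{\texorpdfstring{$M$}{M} is a lattice in \texorpdfstring{$D$}{D}}

\begin{lemma}\label{descent}
The module $N$ has an $R_g$-basis contained in $D$. Its dual has an $R_g$-basis $f_1,\dots,f_h$ contained in $\mathrm{Hom}_{R[1/p]}(D,R[1/p])$.
\end{lemma}

\begin{proof}
Let $K_n=\mathrm{Frac}(R_n)$ and $D_n=D\otimes K_n\subset D_g$. The union of the $K_n$ is dense in $K_g$, so some $D_n$ contains a basis of $N$. After a change of basis over the discrete valuation ring $K_n\cap R_g$, we may assume that this basis $(e_a)$ is adapted to the filtration of $D_n$. That is, there are integers $r_a$ such that $\Fil^iD_n$ is spanned by the $e_a$ with $r_a\ge i$. The same vectors then span $\Fil^iN$. As $N$ is a Fontaine-Laffaille module, the elements $p^{-r_a}\varphi(e_a)$ form another basis of $N$. If $n\ge1$, they lie in $D_{n-1}$.

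By induction, $N$ has a basis in $D_0=D\otimes\mathrm{Frac}(R)$. We can clear the denominators of this basis, and separately those of its dual basis, using elements of $R\smallsetminus pR$. Such elements are units in $R_g$.
\end{proof}

Since $R[1/p]\cap R_g=R$, we obtain an exact sequence
\begin{equation}\label{presentation}
0\longrightarrow M\longrightarrow D\xrightarrow{(f_1,\dots,f_h)}(R[1/p]/R)^h .
\end{equation}
In particular $M[1/p]=D$. The $f_j$ embed $M$ in $R^h$, so $M$ is finitely generated.

\subsection{The Filtration Structure}

By \eqref{comparison}, the $\lambda_a$ form a $\BdR^+$-basis of $\Fil^r(D\otimes\BdR)$. This module lies between $D\otimes t^r\BdR^+$ and $D\otimes\BdR^+$. We may therefore define $\BdR^+$-linear forms $b_a\colon D\otimes\BdR^+\to\BdR^+$ by
\begin{equation}\label{periods}
t^rx=\sum_{a=1}^hb_a(x)\lambda_a ,
\end{equation}
and they satisfy $b_a(\Fil^iD)\subset\xi^i\BdR^+$. Put $\varpi=[(p^\flat)^{1/p}]$.

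\begin{lemma}\label{twosided}
\leavevmode
\begin{enumerate}
\item[(a)] For $m\in M$, each $b_a(m)$ is integral.
\item[(b)] The map $M\otimes I\to D\otimes B$ is injective, and its image contains the class of each $\varpi\lambda_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $\sigma\in\Sigma$, the $\sigma(\lambda_a)$ form a basis of $\Tcris(N)\subset N\otimes_{R_g}\Acrisg$. Hence $\sigma(f_j(\lambda_a))\in\Acrisg$. Also $\sigma(b_a(m))\in\Acrisg$, by Theorem \ref{classical}(b). Lemma \ref{integral} shows that $f_j(\lambda_a)$ and $b_a(m)$ are integral. This proves (a), and shows that the image of $f_j(\varpi\lambda_a)$ in $B$ lies in $I$. Tensoring \eqref{presentation} with the flat module $I$ gives an exact sequence
\[
0\to M\otimes I\to D\otimes B\to(B/I)^h,
\]
and (b) follows.
\end{proof}

\begin{proposition}\label{projective}
The $R$-module $E=\bigoplus_{i=0}^r\gr^iM$ is projective.
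\end{proposition}

\begin{proof}
The module $E\subset\gr\,D$ is finitely generated and torsion free, of generic rank $h$. Since $J$ is flat, $E\otimes J$ embeds in $E\otimes\cO[1/p]$. For $q\ge0$ we use powers of $\xi$ to identify
\[
\gr^q(D\otimes\BdR^+)=\bigoplus_{i\le q}\gr^iD\otimes\xi^{q-i}\cO[1/p]
\]
with a summand of $E\otimes\cO[1/p]$. For $q\le r$ this is also $\gr^q(D\otimes B)$. Let $\alpha_a\in E\otimes\cO[1/p]$ be the class of $\varpi\lambda_a$ in degree $r$.

\emph{Step 1: $\alpha_a\in E\otimes J$.} Let $F^q\subset M\otimes I$ be the sum of the images of $\Fil^iM\otimes\xi^{q-i}I$ for $0\le i\le q$. For $q\le r$ consider
\[
\bigoplus_{i\le q}\gr^iM\otimes J\longrightarrow F^q/F^{q+1}\longrightarrow\gr^q(D\otimes B).
\]
The first map is surjective and the composite is injective, so the second map is injective. By Lemma \ref{twosided}(b), the class of $\varpi\lambda_a$ lies in $F^0\cap\Fil^r(D\otimes B)$. It therefore lies in $F^r$, and so $\alpha_a\in E\otimes J$.

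\emph{Step 2: the $\alpha_a$ generate up to $\pi\coloneqq p^{1/p}(\zeta_p-1)^r$.} Let $m\in\Fil^iM$, with class $\overline m\in\gr^iM$. Multiply \eqref{periods} for $x=m$ by $\varpi$, and take classes in degree $r+i$. This gives
\[
\overline m\otimes p^{1/p}\theta(t/\xi)^r=\sum_a\theta\bigl(b_a(m)/\xi^i\bigr)\,\alpha_a .
\]
The coefficients on the right lie in $\cO$, by Lemma \ref{twosided}(a) and the equality $A\cap\xi^iB=\xi^iA$. So this is an identity in $E\otimes J$. Mapping it to $E\otimes\cO$, we get
\begin{equation}\label{generate}
\pi\cdot(E\otimes\cO)\subset\cO\alpha_1+\dots+\cO\alpha_h .
\end{equation}

\emph{Step 3: the rank does not jump.} Let $\mathfrak m$ be a maximal ideal of $R$. Its residue field $k'$ is finite over $k$. Put $h'=\dim_{k'}E/\mathfrak mE$, so that $h'\ge h$. Lift $R\to k'$ to a map $R\to W(\Rperf/p)\to W(k')$. As $\Rbar$ is integral over $R$, this extends to a map $\Rbar\to\cO'$, where $\cO'$ is the valuation ring of an algebraic closure of $W(k')[1/p]$. Base change along $\cO\to\Rbar/p\to\cO'/p$ turns $E\otimes\cO$ into
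\[
(E/\mathfrak mE)\otimes_{k'}\cO'/p\cong(\cO'/p)^{h'}.
\]
Lift the images of $\alpha_1,\dots,\alpha_h$ to $(\cO')^{h'}$. If $h'>h$, some surjective linear form $(\cO')^{h'}\to\cO'$ kills all of these lifts. Then \eqref{generate} gives $\pi\in p\cO'$. This is impossible, since
\[
v_p(\pi)=\frac1p+\frac r{p-1}\le\frac1p+\frac{p-2}{p-1}<1 .
\]
So $h'=h$. By Nakayama's lemma $E_{\mathfrak m}$ has $h$ generators, and since it has generic rank $h$ it is free.
\end{proof}

Thus $M$ is projective of rank $h$, and each $\Fil^iM$ is a direct summand. The map $M_g\to N$ is surjective by Lemma \ref{descent}, hence bijective. It identifies $(\Fil^iM)_g$ with $\Fil^iN$, because both are direct summands spanning $\Fil^iD_g$.

\subsection{The \texorpdfstring{$\varphi_i$}{Frobenius} Structure}

\begin{lemma}\label{frobenius}
The $R$-span of $\varphi(\widetilde M)$ is $M$.
\end{lemma}

\begin{proof}
We have $\varphi(\widetilde M)\subset D\cap N=M$. A splitting of the filtration shows that $\widetilde M$ is projective of rank $h$. The linearization $\varphi^*\widetilde M\to M$ is an isomorphism over $R[1/p]$. It is also an isomorphism over $R_g$, since $M_g=N$ is a Fontaine-Laffaille module. So its determinant vanishes at no height one prime of $R$, and is therefore invertible.
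\end{proof}

\subsection{The \texorpdfstring{$\nabla$}{Connection} Structure}

\begin{lemma}\label{connection}
The module $M$ is stable under each $\partial=\partial_j$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of $x\in D\otimes\BdR^+$ such that all $b_a(x)$ are integral. It is a $\Z_p$-module containing $M$ and $D\otimes t^p\BdR^+$. It is stable under $G_R$, because $\Lambda$, $A$ and $\Z_pt$ are. Let $m\in M$ and $u\in\{0,\dots,p-1\}$. Apply \eqref{action} to an element $\gamma$ with $c_j(\gamma)=u$ and with the other coordinates of $c(\gamma)$ zero. We find
\[
\sum_{i=0}^{p-1}u^i\,\frac{t^i\partial^im}{i!}\in\mathcal L .
\]
The Vandermonde matrix $(u^i)$ is invertible over $\Z_p$, so
\begin{equation}\label{tdm}
t\,\partial m\in\mathcal L\qquad\text{for all }m\in M.
\end{equation}

Since $M$ is finitely generated, there is a least $e\ge0$ such that $\delta\coloneqq p^e\partial$ preserves $M$. Suppose that $e\ge1$. We first show that
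\begin{equation}\label{top}
\delta M\subset\Fil^rM+pM .
\end{equation}
Fix $\sigma\in\Sigma$, and use it to map $A$ to $\overline A\coloneqq A_g/p$. This ring is a valuation ring modulo $\xi^p$. If $\xi$ is given valuation $1$, then $t$ has valuation $p/(p-1)$. So $t^r\neq0$ in $\overline A$, and the annihilator of $t$ is $t^{p-2}\overline A\subset t^r\overline A$.

Let $m\in M$. Then $b_a(\delta m)$ is integral, and its image in $\overline A$ is killed by $t$, by \eqref{tdm}. That image is therefore divisible by $t^r$. Now project to the free $\overline A$-module $P=(N/\Fil^rN)\otimes_{R_g}\overline A$. The image of $\sigma(\lambda_a)\in\Fil^r(N\otimes_{R_g}\Acrisg)$ lies in $\xi P$. By \eqref{periods}, the image $y$ of $\delta m$ satisfies $t^ry\in\xi t^rP$. In a basis of $N/\Fil^rN$ the coordinates of $y$ lie in the field $k_g$, and $t^r\notin\xi t^r\overline A$. Hence $y=0$. The projective $R/p$-module $M/(\Fil^rM+pM)$ embeds in $P$, so \eqref{top} follows.

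By \eqref{top} and Griffiths transversality, $\delta\Fil^iM\subset\Fil^rM+p\Fil^{i-1}M$ for $1\le i\le r$. Together with $\delta M\subset M$, this gives $\delta\widetilde M\subset\widetilde M$. Therefore
\[
\delta\varphi(\widetilde M)=p\varphi(\delta\widetilde M)\subset pM .
\]
Now $\varphi(\widetilde M)$ generates $M$, and $\delta$ is $R$-linear modulo $p$ because $e\ge1$. So $\delta M\subset pM$, which contradicts the minimality of $e$.
\end{proof}

\subsection{Proof of Essential Surjectivity}

Theorem \ref{MisFL} follows from Proposition \ref{projective}, the paragraph after it, and Lemmas \ref{frobenius} and \ref{connection}.

\begin{proof}[Proof of Theorem \ref{TisLambda}]
By Theorem \ref{brinon}, $\Tcris(M)$ is a $G_R$-submodule of $\Fil^r(D\otimes\Bcris)^{\varphi=p^r}=V$. Let $\sigma\in\Sigma$. Proposition \ref{faltings} and Theorem \ref{MisFL} give
\[
\sigma(\Tcris(M))=\Tcris(M_g)=\Tcris(N)=\sigma(\Lambda).
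\]
Since $\sigma$ is injective on $V$, we conclude that $\Tcris(M)=\Lambda$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
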